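\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Flat}{\mathrm{Flat}(\Sigma)}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Volume Rigidity of Flat Metrics among All Length Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

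\begin{document}

\begin{abstract}
Shi proved that a unit-area half-translation metric cannot dominate a different one on all simple closed curves. We allow the dominating metric to be any length metric. If every simple closed curve is at least as long in it as in a half-translation metric, then its Hausdorff area is at least as large, and equality forces an isometry. We show that the corresponding inequality for Holmes--Thompson area fails for every half-translation metric on a closed surface of genus at least two. We also answer two questions of Shi about Thurston's asymmetric metric on the space of flat metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma=\hS\setminus\mc E$ be an oriented surface of negative Euler characteristic, where $\hS$ is closed and $\mc E$ is a finite, possibly empty, set of marked points. We write $\ell_g(\gamma)$ for the infimal length of a free homotopy class $\gamma$ in a metric $g$, and $\mc S$ for the set of essential nonperipheral simple classes. The problem of \emph{volume rigidity} asks whether $\ell_g\ge\ell_{g_0}$ implies $\Area(g)\ge\Area(g_0)$, with equality only for isometric metrics.

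Croke--Dairbekov \cite{CD} answered this for two negatively curved metrics on a closed surface, and Constantine--Shrestha--Wu \cite{CSW} treated a locally $\mathrm{CAT}(-1)$ setting. Cossarini--Sabourau \cite{CS} recently proved the inequality for Holmes--Thompson area when $g$ is any reversible Finsler metric and $g_0$ has Anosov geodesic flow. These results use curves with self-intersections, and they have to. By Birman--Series \cite{BS}, the simple geodesics of a hyperbolic metric miss an open set. Shrinking the metric slightly there lowers the area and changes no simple length.

The situation is different for \emph{flat metrics}, by which we mean the metrics of quadratic differentials that are holomorphic on $\Sigma$ and have at most simple poles on $\mc E$. Let $\Flat$ be the space of isotopy classes of flat metrics of unit area. Duchin--Leininger--Rafi \cite{DLR} showed that a point of $\Flat$ is determined by its lengths on $\mc S$. Shi \cite[Theorem 1.1]{Shi} strengthened this: if $q_1,q_2\in\Flat$ and $\ell_{q_2}\ge\ell_{q_1}$ on $\mc S$, then $q_1=q_2$. The proof uses the cylinders and the directional foliations of both metrics.

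Our main result needs no flatness, curvature bound or regularity for the larger metric. A \emph{length metric} always induces the topology of $\hS$, and its area is its Hausdorff $2$-measure. As for flat geodesics, curves may touch the marked points; see Section \ref{s:length}.

\begin{thm}\label{t:main}
Let $q$ be a flat metric on $\Sigma$ and let $\rho$ be any length metric on $\hS$. If
\[
\ell_\rho(\gamma)\ge\ell_q(\gamma)\qquad\text{for every }\gamma\in\mc S,
\]
then $\Area(\rho)\ge\Area(q)$. Equality holds if and only if there is an isometry $(\hS,\rho)\to(\hS,q)$ isotopic to the identity relative to $\mc E$.
\end{thm}

Shi's theorem is the case where $\rho$ is flat. The closest earlier result for arbitrary length metrics concerns the torus. There Ikonen--Marti--Vikman \cite{IMV}, building on Burago--Ivanov \cite{BI02,BI12}, bound the Hausdorff area from below by the area of the stable norm.

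The Holmes--Thompson area of a reversible Finsler metric is at most its Hausdorff area. In view of \cite{CS}, it is natural to expect that the inequality in Theorem \ref{t:main} holds for this smaller area too. This is false for every flat metric on a closed surface.

\begin{thm}\label{t:HT}
Let $\Sigma$ be closed and let $q$ be any flat metric on $\Sigma$. There is a smooth reversible Finsler metric $F$ such that $\ell_F(\gamma)>\ell_q(\gamma)$ for every $\gamma\in\mc S$, but $\Area_{\mathrm{HT}}(F)<\Area(q)$.
\end{thm}

Following Thurston \cite{Thu}, Shi used volume rigidity to define an asymmetric metric
\[
K(q_1,q_2)=\log\sup_{\gamma\in\mc S}\frac{\ell_{q_2}(\gamma)}{\ell_{q_1}(\gamma)}
\]
on $\Flat$. It is shown in \cite[\S5]{Shi} that $q_n\to q$ in the topology of geodesic currents if and only if $K(q_n,q)\to0$, and that this implies $K(q,q_n)\to0$. The converse of the last implication is left there as a question.

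\begin{thm}\label{t:top}
If $q_n,q\in\Flat$ and $K(q,q_n)\to0$, then $q_n\to q$. Hence the left topology, the right topology and the topology of geodesic currents all agree.
\end{thm}

A second question, raised in \cite[\S3.3]{Shi}, is whether on a closed surface $K$ equals the function $K_{\mathrm{all}}$ defined by the supremum over all closed curves. It does not. So the hypothesis of Theorem \ref{t:main} is strictly weaker than domination on all curves, even when $\rho$ is flat.

\begin{prop}\label{p:sup}
Let $\Sigma$ be closed. Then $K\le K_{\mathrm{all}}\le K+\log(\pi/2)$, and there are $q_1,q_2\in\Flat$ with $K(q_1,q_2)<K_{\mathrm{all}}(q_1,q_2)$.
\end{prop}

\subsection{Main ideas and structure}

Although $\rho$ need not dominate $q$ on all closed curves, it does dominate each directional foliation of $q$ on all closed curves. This gives, for each direction, an equivariant $1$-Lipschitz map from the universal cover of $\rho$ to the dual $\R$-tree. For two directions, a degree argument shows that the pair of maps covers the flat surface, which sits in the product of the two trees as Guirardel's core \cite{Gui}. We average over pairs of directions and apply the pointwise inequality behind the calibration of Burago--Ivanov \cite{BI12}. This gives the area bound. As in \cite{IMV}, the uniformization theorem of Ntalampekos--Romney \cite{NR} supplies the necessary calculus.

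The pointwise inequality can be an equality for any norm, so rigidity needs a separate argument. We show that equality of areas forces the differentials of the maps to be cyclically ordered. Ivanov's estimate for cyclically ordered covectors \cite{Iva} and the Blaschke--Santal\'o inequality then make $\rho$ infinitesimally Euclidean, and the maps assemble into an isometry.

For Theorem \ref{t:HT} we change the metric near one cone point. The change lowers the area to second order and creates some shortcuts. We arrange that a geodesic using one of these shortcuts must cross itself.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s:prelim} fixes conventions and states the results we quote.
\item Section \ref{s:simple} compares simple curves with all curves and proves Proposition \ref{p:sup}.
\item Section \ref{s:proof} proves Theorem \ref{t:main}.
\item Section \ref{s:top} proves Theorem \ref{t:top}.
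\item Section \ref{s:HT} proves Theorem \ref{t:HT}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Length metrics}\label{s:length}

A loop in $\hS$ \emph{represents} a free homotopy class $\gamma$ of $\Sigma$ if it is a uniform limit of loops in $\Sigma$ belonging to $\gamma$. We let $\ell_\rho(\gamma)$ be the infimal length of a representative. For flat metrics, and for Riemannian or Finsler metrics on $\hS$, this equals the infimum over loops in $\Sigma$. For general length metrics the convention is needed. Otherwise, collapsing a disc around a marked point would lower the area without shortening anything.

Consider a path in a small disc which passes through the marked center and has its endpoints elsewhere. It is a uniform limit of paths that avoid the center and lie in any prescribed homotopy class relative to the endpoints. A loop not contained in such a disc meets $\mc E$ only within finitely many such subpaths. It follows that every loop represents some class. It also follows that if $c$ represents $\gamma$, then there are finitely many times such that every loop close enough to $c$, and equal to $c$ at those times, represents $\gamma$.

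\subsection{Measured foliations and trees}

For $\theta\in\R/\pi\Z$, let $\mc F_\theta$ be the measured foliation of $q$ in direction $\theta$. For every closed curve $\gamma$, by \cite{DLR},
\begin{equation}\label{e:crofton}
i(\mc F_\theta,\gamma)\le\ell_q(\gamma)=\frac12\int_0^\pi i(\mc F_\phi,\gamma)\,d\phi .
\end{equation}
The integral extends $\ell_q$ continuously to $\mc{MF}(\Sigma)$.

We write $|s-t|$ for distance in an $\R$-tree. An isometry $\gamma$ has a translation length $\|\gamma\|$, attained on a closed subtree $A_\gamma$. We use the following formulas from \cite[\S1]{CM}:
\begin{align}
|t-\gamma t|&=\|\gamma\|+2\dist(t,A_\gamma),\label{e:disp}\\
\|\gamma\delta\|&=\|\gamma\|+\|\delta\|+2\dist(A_\gamma,A_\delta)\quad\text{if }A_\gamma\cap A_\delta=\emptyset,\label{e:axes}\\
\|\gamma\delta\|&\le\max\{\|\gamma\|+\|\delta\|,\ \|\gamma\delta^{-1}\|\}.\label{e:skein}
\end{align}
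For any measured foliation $\mc F$, the function $i(\mc F,\cdot)$ is the translation length of $\pi_1(\Sigma)$ on the dual tree.

\begin{lemma}\label{l:helly}
Let $(A_j)$ be pairwise intersecting closed subtrees of a complete $\R$-tree, with no end common to all of them. Then $A=\bigcap A_j$ is nonempty, and $\dist(s,A)=\sup_j\dist(s,A_j)$ for every point $s$.
\end{lemma}

\begin{proof}
Let $a_j$ be the point of $A_j$ nearest to $s$. Both $a_i$ and $a_j$ lie on the segment from $s$ to a point of $A_i\cap A_j$, and the farther of them belongs to both subtrees. So the segments $[s,a_j]$ are nested. If their lengths were unbounded, they would define a common end. Hence their union has a far endpoint, which lies in every $A_j$.
\end{proof}

Suppose now that $\Sigma$ is closed, and put $\Gamma=\pi_1(\Sigma)$. Let $T_\theta$ be the completion of the tree dual to $\mc F_\theta$, with its equivariant projection $p_\theta\colon\tS\to T_\theta$. The following facts are standard; see \cite{Str} and \cite[Chapter 11]{Kap}.
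\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The group $\Gamma$ fixes no end of $T_\theta$. All but countably many nonempty fibers of $p_\theta$ are regular leaves.
\item\label{T2} The distance $|p_\theta x-p_\theta y|$ is the transverse measure of the $q$-geodesic from $x$ to $y$. So for $\theta\ne\phi$ the map $(p_\theta,p_\phi)$ is a bi-Lipschitz embedding of $(\tS,q)$. Its image is a closed set $C_{\theta\phi}\subset T_\theta\times T_\phi$, called the \emph{core}.
\item\label{T3} Three pairwise crossing regular leaves either have a common point or bound a Euclidean triangle. Indeed, by Gauss--Bonnet the triangle cannot contain a cone point of angle at least $3\pi$.
\end{enumerate}

\subsection{Convex bodies}

Let $N$ be a norm on $\R^2$ with unit ball $B$, dual norm $N^*$ and dual ball $B^*$. Its Hausdorff area density is $J(N)=\pi/|B|$, and its Holmes--Thompson area density is $|B^*|/\pi$. We put $J(0)=0$. The Blaschke--Santal\'o inequality states that $|B|\,|B^*|\le\pi^2$, with equality only for ellipses. Minkowski's inequality for mixed areas states that $V(B,P)^2\ge|B|\,|P|$. See \cite{Sch} for both.

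The next lemma is a form of the inequality of Burago--Ivanov \cite{BI12}. The approach through mixed volumes is due to Bernig \cite{Ber}.

\begin{lemma}\label{l:mink}
For any bounded measurable family of covectors $(\xi_\theta)_{0\le\theta<\pi}$,
\[
\int_0^\pi\!\!\int_0^\pi|\xi_\theta\wedge\xi_\phi|\,d\theta\,d\phi\le\frac{2J(N)}{\pi}\Big(\int_0^\pi N^*(\xi_\theta)\,d\theta\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $v_\theta$ be $\xi_\theta$ rotated by a right angle. The zonoid $P=\int[-v_\theta,v_\theta]\,d\theta$ has $|P|=2\iint|\xi_\theta\wedge\xi_\phi|$ and $V(B,P)=2\int N^*(\xi_\theta)$. Apply Minkowski's inequality.
\end{proof}

\subsection{Uniformization of metric surfaces}

We use the existence of weakly quasiconformal parametrizations \cite{NR}, together with their properties collected in \cite[\S2]{MN}.

\begin{thm}[\cite{NR,MN}]\label{t:NR}
Let $\rho$ be a length metric of finite area on a closed surface $\Sigma$. There are a closed Riemannian surface $Z$ and a uniform limit of homeomorphisms $h\colon Z\to(\Sigma,\rho)$ in the Sobolev class $N^{1,2}$, whose approximate metric differentials $N_z$ have the following properties.
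\begin{enumerate}
\item For almost every $z$, the seminorm $N_z$ is zero or a norm, and $N_z(v)^2\le\frac4\pi J(N_z)|v|^2$.
\item The measure $\mu=J(N_z)\,dz$ satisfies $h_*\mu\le\mc H^2_\rho$.
\item $\Len_\rho(h\circ c)=\int N(c')$ for all paths $c$ outside a family of zero modulus.
\end{enumerate}
\end{thm}

If $u$ is a $1$-Lipschitz function for $\rho$, then $u\circ h$ is continuous and lies in $W^{1,2}$, and $|d(u\circ h)_z|\le N_z$ almost everywhere. We will often use that the differential of a Sobolev function vanishes almost everywhere on each level set.

\section{Simple curves and all curves}\label{s:simple}

\subsection{Dominating a foliation}

The following lemma is the only place where the hypothesis of Theorem \ref{t:main} is used. Its proof is a smoothing argument of the kind studied in \cite{MGT}.

\begin{lemma}\label{l:all}
Let $\mc F$ be a measured foliation and $\rho$ a length metric. If $i(\mc F,\gamma)\le\ell_\rho(\gamma)$ for all $\gamma\in\mc S$, then the same holds for all closed curves.
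\end{lemma}

\begin{proof}
Let $c$ be a rectifiable representative of a class $\gamma$. Subdivide it finely, including the times from Section \ref{s:length}, and replace each piece by a shortest path. Whichever shortest paths are used, the new loop represents $\gamma$ and is no longer than $c$.

We can choose these paths so that their union is a finite graph $G$. Suppose that $e_1,\dots,e_m$ have been chosen, and let $e$ be a shortest path for the next piece. Follow $e$ until it first meets some $e_j$, and then follow $e_j$ to the last point of $e$ on $e_j$. Repeat with the rest of $e$ and the remaining $e_i$. After at most $m$ steps we have a shortest path whose union with $e_1,\dots,e_m$ is a finite graph.

Declare the marked points on $G$ to be vertices. Thicken $G$ to a subsurface which avoids the other marked points and has a disc for each vertex and a band for each edge. Call a loop in $\Sigma$ \emph{adapted} if it lies in this subsurface, traverses the bands in finitely many disjoint strands, and meets itself only in finitely many transverse double points. Let $w(a)$ be the length of the edge path followed by an adapted loop $a$. Shrinking the subsurface onto $G$ shows that this edge path represents the class of $a$, so $\ell_\rho(a)\le w(a)$. The class $\gamma$ contains an adapted loop with $w\le\Len_\rho(c)$.

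It remains to prove $i(\mc F,a)\le w(a)$, which we do by induction on the number of double points. If there are none, then either $a\in\mc S$ or $i(\mc F,a)=0$. Otherwise write $a=a_1a_2$ at a double point. After rounding corners, $a_1$, $a_2$ and $a_1a_2^{-1}$ are adapted and have fewer double points. Since $w(a)=w(a_1)+w(a_2)=w(a_1a_2^{-1})$, inequality \eqref{e:skein} completes the induction.
\end{proof}

\subsection{The two suprema}

\begin{proof}[Proof of Proposition \ref{p:sup}]
By Lemma \ref{l:all}, each directional foliation of $q_2$ is bounded by $e^{K(q_1,q_2)}\ell_{q_1}$ on all closed curves. The upper bound follows from \eqref{e:crofton}, and the lower bound is clear.

For the example, fix a pants decomposition $\{\alpha_j\}$ in which some pair of pants has three distinct boundary curves $a$, $b$ and $ab$. Let $\delta=ab^{-1}$ be the figure eight. Every measured foliation satisfies
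\[
i(\mc F,\delta)\ge\max\{i(\mc F,a)+i(\mc F,b),\ i(\mc F,ab)\},
\]
because smoothing an essential crossing does not increase intersection numbers \cite{MGT}. Each entry of the maximum is strictly the larger one on a nonempty open subset of $\mc{MF}(\Sigma)$, as one sees from curves crossing a single $\alpha_j$. Filling pairs of foliations are dense, so we may choose $q_2\in\Flat$ with its horizontal foliation in one of these sets and its vertical foliation in the other. Then \eqref{e:crofton} gives
\[
\ell_{q_2}(\delta)>m:=\max\{\ell_{q_2}(a)+\ell_{q_2}(b),\ \ell_{q_2}(ab)\}.
\]

Any three positive numbers are the boundary lengths of a metric spine of a pair of pants. Gluing cylinders between such spines gives $q\in\Flat$ made of horizontal cylinders with cores $\alpha_j$ and circumferences $\ell_{q_2}(\alpha_j)$. By \eqref{e:skein} in the universal cover of the spine, $\delta$ has a horizontal representative of length at most $m$. Put $q^t=\diag(e^{-t},e^t)q$ and $R_t=\ell_{q_2}/(e^t\ell_{q^t})$. Then $R_t(\delta)\ge\ell_{q_2}(\delta)/m>1$ for all $t$.

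On $\mc{PMF}(\Sigma)$, the continuous functions $R_t$ are nonincreasing in $t$. They tend to $0$ at every foliation crossing some $\alpha_j$. The other foliations are weighted sums of the $\alpha_j$, and there $R_t=1$. By compactness, $\max_{\mc{PMF}}R_t\to1$. So $q_1=q^t$ works for large $t$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first prove the following statement, and deduce Theorem \ref{t:main} in Section \ref{s:marked}.

\begin{prop}\label{p:closed}
Let $\Sigma$ be closed. Suppose that $\ell_\rho(\gamma)\ge i(\mc F_\theta,\gamma)$ for all directions $\theta$ and all closed curves $\gamma$. Then $\Area(\rho)\ge\Area(q)$. If equality holds, there is an isometry $(\Sigma,\rho)\to(\Sigma,q)$ homotopic to the identity.
\end{prop}

Until Section \ref{s:marked} we work under these hypotheses, and we may assume that $\Area(\rho)<\infty$. The lifted length metric on $\tS$ is also denoted by $\rho$. Fix $x_0\in\tS$ and put $o_\theta=p_\theta(x_0)$.

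\subsection{Maps to the dual trees}

The next lemma is an equivariant extension theorem of Kirszbraun type; compare \cite{GK} for hyperbolic targets.

\begin{lemma}\label{l:maps}
There are equivariant $1$-Lipschitz maps $f_\theta\colon(\tS,\rho)\to T_\theta$ such that $|f_\theta(y)-p_\theta(x)|$ is a Borel function of $\theta$ for all $x,y\in\tS$.
\end{lemma}

\begin{proof}
Choose points $y_1,y_2,\dots$ whose orbits are distinct and have dense union. Suppose that $f=f_\theta$ is equivariant and $1$-Lipschitz on the union $Y$ of the first $n-1$ orbits. Put $y=y_n$ and $r_\gamma=\rho(y,\gamma y)$. By hypothesis, $r_\gamma\ge\|\gamma\|$. The admissible values of $f(y)$ are the common points of the closed subtrees
\[
\{t:|t-f(z)|\le\rho(y,z)\}\quad(z\in Y),\qquad W_\gamma=\{t:|t-\gamma t|\le r_\gamma\}\quad(\gamma\in\Gamma).
\]
By \eqref{e:disp}, $W_\gamma$ is the neighborhood of $A_\gamma$ of radius $\frac12(r_\gamma-\|\gamma\|)$, and
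\begin{equation}\label{e:distW}
\dist(s,W_\gamma)=\tfrac12(|s-\gamma s|-r_\gamma)^+ .
\end{equation}

These subtrees meet pairwise. Two of the balls meet because $f$ is $1$-Lipschitz. A ball meets $W_\gamma$ by \eqref{e:distW}, since $|f(z)-\gamma f(z)|\le\rho(z,\gamma z)\le r_\gamma+2\rho(y,z)$. Finally, $W_\gamma$ meets $W_\delta$ by \eqref{e:axes}, since $\|\gamma\delta\|\le r_{\gamma\delta}\le r_\gamma+r_\delta$. An end common to all the $W_\gamma$ would be fixed by $\Gamma$. So by \ref{T1} and Lemma \ref{l:helly}, the intersection $A$ of all these subtrees is nonempty. Let $f(y)$ be the point of $A$ nearest to $o_\theta$. Continue inductively, and extend $f$ to $\tS$ by continuity.

In a tree, this choice satisfies
\[
|s-f(y)|=\max\{\dist(s,A),\ |s-o_\theta|-\dist(o_\theta,A)\}
\]
for all $s$. Take $s=p_\theta(x)$. By Lemma \ref{l:helly}, each distance to $A$ is a countable supremum of distances to the subtrees above. These are Borel in $\theta$ by induction, \eqref{e:distW} and \ref{T2}. Measurability passes to the continuous extension.
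\end{proof}

Take $h\colon Z\to\Sigma$ from Theorem \ref{t:NR}. Orient $Z$ so that $h$ has degree one, identify $\pi_1(Z)$ with $\Gamma$, and lift $h$ to $\tZ$. Define
\[
g_\theta=f_\theta\circ h\colon\tZ\to T_\theta,\qquad \xi_\theta=d\,|g_\theta-o_\theta| .
\]
The covector $\xi_\theta(z)$ is jointly measurable in $(\theta,z)$, and $|\xi_\theta(z)|\le N_z$ almost everywhere.

If $o_\theta$ is replaced by another point $o'$, then $\xi_\theta$ changes only by a measurable sign. Indeed, the two distance functions have constant sum on $[o_\theta,o']$ and locally constant difference elsewhere. In particular, $\pm\xi_\theta$ descends to $Z$.

For a compact arc $I\subset T_\theta$, identified isometrically with a real interval, let $u_I$ be $g_\theta$ followed by the nearest point projection to $I$. Then $du_I=\pm\xi_\theta$ almost everywhere on $g_\theta^{-1}(I)$, with the plus sign where the coordinate increases away from $o_\theta$. Outside $g_\theta^{-1}(I)$, the function $u_I$ is locally constant.

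\subsection{The area inequality}

Fix $\theta\ne\phi$. A \emph{box} is a closed Euclidean parallelogram $R\subset\tS$ with sides in the directions $\theta,\phi$ and no cone points. The map $(p_\theta,p_\phi)$ identifies $R$ with a product of arcs $I\times I'$, and we choose the coordinates so that this identification preserves orientation. Put
\[
\omega_R=du_I\wedge du_{I'} .
\]
Almost everywhere, this form equals $\pm\xi_\theta\wedge\xi_\phi$ where $(g_\theta,g_\phi)$ lies in the open rectangle, and vanishes elsewhere.

\begin{lemma}\label{l:degree}
The map $(g_\theta,g_\phi)$ pulls bounded sets back to bounded sets, and
\[
\int_{\tZ}\omega_R=|I|\,|I'|=|\sin(\theta-\phi)|\Area_q(R).
\]
\end{lemma}

\begin{proof}
Let $h_0\colon\tZ\to\tS$ be an equivariant homeomorphism. Join $G_0=(p_\theta,p_\phi)\circ h_0$ to $G_1=(g_\theta,g_\phi)$ by the geodesic homotopy $G_s$. Its tracks have bounded length by cocompactness. With \ref{T2}, this proves the first claim. It also gives a smooth closed disc $\Omega$ containing all the sets $G_s^{-1}(I\times I')$ in its interior.

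Let $U_s\colon\tZ\to I\times I'\subset\R^2$ be $G_s$ followed by the two nearest point projections. Near any point where $G_s\notin I\times I'$, one coordinate of $U_s$ is constant. So the homotopy maps $\partial\Omega\times[0,1]$ into a finite union $L$ of lines, which we take to include the sides of the rectangle. For the same reason, a point of $I\times I'$ outside countably many lines has a single preimage under $U_0$, and it lies in $h_0^{-1}(R)$. Hence $U_0|_\Omega$ and $U_1|_\Omega$ have degree one over $(I\times I')\setminus L$.

The map $U_1$ is continuous and lies in $W^{1,2}_{\mathrm{loc}}$. By mollification, the degree formula
\[
\int_\Omega\varphi(U_1)\,\omega_R=\int_{I\times I'}\varphi
\]
holds for all $\varphi\in C_c(\R^2\setminus L)$. The Jacobian $\omega_R$ vanishes almost everywhere on $U_1^{-1}(L)$. Now let $\varphi$ increase to $1$ on $\R^2\setminus L$.
\end{proof}

Let $O_{\theta\phi}\subset\tZ$ be the open set where $(g_\theta,g_\phi)$ lies outside the core.

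\begin{cor}\label{c:pair}
For all $\theta\ne\phi$,
\[
\int_Z|\xi_\theta\wedge\xi_\phi|\ge|\sin(\theta-\phi)|\Area(q).
\]
Call the pair $(\theta,\phi)$ \emph{tight} if equality holds. For a tight pair,
\begin{enumerate}[label=(\alph*)]
\item $\xi_\theta\wedge\xi_\phi=0$ almost everywhere on $O_{\theta\phi}$;
\item $\omega_R\ge0$ almost everywhere, for every box $R$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose countably many boxes $R_j$ whose $\Gamma$-translates have disjoint interiors and cover $\tS$ up to a null set. By \ref{T2}, the corresponding open rectangles in the core are disjoint, and so are their preimages in $\tZ$. Therefore
\[
\int_Z|\xi_\theta\wedge\xi_\phi|\ge\sum_j\int|\omega_{R_j}|\ge\sum_j\int\omega_{R_j}=|\sin(\theta-\phi)|\Area(q).
\]
Equality gives (a), and it gives (b) for the boxes $R_j$. Any small box can be included among the $R_j$, and any box is a finite union of small ones.
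\end{proof}

We integrate over $(\theta,\phi)\in[0,\pi)^2$ and use $\iint|\sin(\theta-\phi)|=2\pi$. Lemma \ref{l:mink} and Theorem \ref{t:NR} give
\begin{equation}\label{e:chain}
2\pi\Area(q)\le\int_Z\iint|\xi_\theta\wedge\xi_\phi|\,d\theta\,d\phi\le2\pi\mu(Z)\le2\pi\Area(\rho).
\end{equation}
This is the inequality of Proposition \ref{p:closed}.

\subsection{The equality case}

Assume that $\Area(\rho)=\Area(q)$. Equality throughout \eqref{e:chain} has three consequences.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Almost every pair is tight.
\item\label{E2} For $\mu$-almost every $z$, we have $N_z^*(\xi_\theta)=1$ for almost every $\theta$, and $\iint|\xi_\theta\wedge\xi_\phi|>0$. In particular, no nonzero covector at $z$ is parallel to almost all the $\xi_\theta$.
\item\label{E3} $h_*\mu=\mc H^2_\rho$. Nonempty open subsets of $\tS$ have topological dimension two, and hence positive $\mc H^2_\rho$-measure. Since $O_{\theta\phi}$ is the preimage under $h$ of an open set, it is empty as soon as it is $\mu$-null.
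\end{enumerate}

\begin{lemma}\label{l:core}
For almost every pair $(\theta,\phi)$, the set $O_{\theta\phi}$ is empty.
\end{lemma}

\begin{proof}
By Fubini's theorem we may assume that $(\theta,\phi)$ is tight, that $(\theta,\psi)$ is tight for almost every $\psi$, and that $\xi_\theta\ne0$ $\mu$-almost everywhere. Given $(t,t')\notin C_{\theta\phi}$, put
\[
\varphi=(\epsilon-|g_\theta-t|)^+\,(\epsilon-|g_\phi-t'|)^+ .
\]
For small $\epsilon$, this is a continuous $W^{1,2}$ function with compact support in $O_{\theta\phi}$. Its differential is pointwise a linear combination of $\xi_\theta$ and $\xi_\phi$. So $d\varphi\wedge\xi_\theta=0$ by Corollary \ref{c:pair}(a).

Let $(\theta,\psi)$ be tight, and let $R=I\times I'$ be a box for this pair. Integration by parts gives
\[
\int\varphi\,\omega_R=\int u_{I'}\,d\varphi\wedge du_I=0 .
\]
Since $\omega_R\ge0$, we get $\varphi\,\omega_R=0$ almost everywhere. Countably many boxes cover $C_{\theta\psi}$ except for the cone points, and $\xi_\theta$ vanishes almost everywhere on the preimage of those points. Using Corollary \ref{c:pair}(a) on $O_{\theta\psi}$, we conclude that $\varphi\,\xi_\theta\wedge\xi_\psi=0$ almost everywhere on $\tZ$.

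This holds for almost every $\psi$, so \ref{E2} shows that $\varphi=0$ $\mu$-almost everywhere. Countably many sets $\{\varphi>0\}$ cover $O_{\theta\phi}$. Now apply \ref{E3}.
\end{proof}

\begin{lemma}\label{l:euclid}
The norm $N_z$ is Euclidean for $\mu$-almost every $z$.
\end{lemma}

\begin{proof}
Let $m\ge3$. For almost every choice of $0\le\theta_1<\dots<\theta_m<\pi$, all pairs $(\theta_i,\theta_j)$ are tight and satisfy Lemma \ref{l:core}, and each $\xi_{\theta_i}$ is nonzero $\mu$-almost everywhere. Fix such a choice. The preimage under $g_{\theta_i}$ of a countable set is then $\mu$-null. So by \ref{T1}, for $\mu$-almost every $z\in\tZ$ the points $g_{\theta_i}(z)$ are regular leaves $\lambda_i$, and by Lemma \ref{l:core} these leaves cross pairwise.

Orient the leaves so that the angle from $\lambda_1$ to $\lambda_j$ is $\theta_j-\theta_1$. By \ref{T3}, the angle from $\lambda_i$ to $\lambda_j$ is then $\theta_j-\theta_i\in(0,\pi)$ whenever $i<j$. We may assume that no $\lambda_i$ contains $x_0$. Let $\eta_i=\xi_{\theta_i}(z)$ if $x_0$ lies to the right of $\lambda_i$, and $\eta_i=-\xi_{\theta_i}(z)$ otherwise. Thus $\eta_i$ is the differential of the transverse coordinate that increases to the left of $\lambda_i$. Choose a box $R$ around $\lambda_i\cap\lambda_j$ from a fixed countable family. Outside a null set of points $z$, we get
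\[
\eta_i\wedge\eta_j=\omega_R(z)\ge0\qquad(i<j).
\]

Unless the nonzero covectors $\eta_i$ are all parallel, these inequalities say that $\eta_1,\dots,\eta_m,-\eta_1,\dots,-\eta_m$ go once around the origin in weak cyclic order. The triangles spanned by the origin and consecutive covectors then have disjoint interiors, and they lie in the dual ball $B_z^*$. Hence, as in \cite{Iva},
\[
\sum_{i\in\Z/m}|\xi_{\theta_i}\wedge\xi_{\theta_{i+1}}|\le|B_z^*| .
\]
This also holds when the $\eta_i$ are all parallel. Integrate over $Z_+=\{N_z\ne0\}$, use Corollary \ref{c:pair}, and let the mesh of the $\theta_i$ in $\R/\pi\Z$ tend to zero. With the Blaschke--Santal\'o inequality, we obtain
\[
\pi\Area(q)\le\int_{Z_+}|B_z^*|\,dz\le\int_{Z_+}\frac{\pi^2}{|B_z|}\,dz=\pi\mu(Z)=\pi\Area(q).
\]
So $B_z$ is an ellipse almost everywhere on $Z_+$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p:closed}]
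Let $\theta$ be any direction and put $\theta'=\theta+\pi/2$. By Lemma \ref{l:euclid}, $|\xi_\theta\wedge\xi_{\theta'}|\le J(N_z)$. By Corollary \ref{c:pair}, the integral of the left side is at least $\Area(q)=\mu(Z)$. So $(\theta,\theta')$ is tight, and $\xi_\theta,\xi_{\theta'}$ are orthonormal for $N_z^*$ at $\mu$-almost every point. Corollary \ref{c:pair}(a) and \ref{E3} show that $O_{\theta\theta'}$ is empty. By \ref{T2}, there is an equivariant Lipschitz map $\Psi_\theta\colon(\tS,\rho)\to(\tS,q)$ with
\[
(f_\theta,f_{\theta'})=(p_\theta,p_{\theta'})\circ\Psi_\theta .
\]

The Sobolev map $w_\theta=\Psi_\theta\circ h$ satisfies $|dw_\theta(v)|_q=N_z(v)$ almost everywhere. Its Jacobian is nonnegative by Corollary \ref{c:pair}(b). By Theorem \ref{t:NR}(1), it is therefore quasiregular in bi-Lipschitz charts for $q$. It descends to a map of degree one between closed surfaces, so it is a quasiconformal homeomorphism by Sto\"ilow factorization \cite[\S5.5]{AIM}. In particular, $h$ and $\Psi_\theta$ are homeomorphisms.

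The quasiconformal map $w_\theta\circ w_0^{-1}$ has isometric differential almost everywhere, so it is conformal. It commutes with $\Gamma$, so it is the identity. Thus $\Psi=\Psi_\theta$ does not depend on $\theta$.

If $y$ is close enough to $x$, then $\Psi x$ and $\Psi y$ are joined by a straight segment. Taking $\theta$ perpendicular to it gives
\[
\dist_q(\Psi x,\Psi y)=|f_\theta(x)-f_\theta(y)|\le\rho(x,y).
\]
Since $\rho$ is a length metric, $\Psi$ is $1$-Lipschitz. Conversely, $h\circ c$ and $w_0\circ c$ have the same length for almost every path $c$, by Theorem \ref{t:NR}(3). Quasiconformal maps preserve families of zero modulus. So $\Psi^{-1}=h\circ w_0^{-1}$ preserves the length of almost every segment in any parallel family, and by continuity it is $1$-Lipschitz. Hence $\Psi$ is an equivariant isometry, and it descends to an isometry homotopic to the identity.
\end{proof}

\subsection{Marked points and conclusion}\label{s:marked}

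\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:crofton} and Lemma \ref{l:all}, we have $\ell_\rho\ge i(\mc F_\theta,\cdot)$ on all closed curves. If $\mc E=\emptyset$, Proposition \ref{p:closed} finishes the proof, because homotopic homeomorphisms are isotopic.

Otherwise, regard $\hS$ as a hyperbolic orbifold with points of order four at $\mc E$. It has a finite regular cover by a closed surface $\Sigma'$ of genus at least two. The metrics lift to a flat metric $q'$ without poles and a length metric $\rho'$, and both areas are multiplied by the degree. A loop $c$ in $\Sigma'$ represents some class in the complement of the branch points. Let $\gamma$ be the projection of that class. Since homotopies in $\Sigma$ lift,
\[
\Len_{\rho'}(c)\ge\ell_\rho(\gamma)\ge i(\mc F_\theta,\gamma)\ge i(\mc F_\theta^{q'},c).
\]
So Proposition \ref{p:closed} applies on $\Sigma'$ and gives the area inequality.

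In the equality case we get an isometry $\Psi\colon(\Sigma',\rho')\to(\Sigma',q')$ homotopic to the identity. For a deck transformation $\tau$, the map $\tau\Psi\tau^{-1}\Psi^{-1}$ is a conformal automorphism homotopic to the identity, hence trivial. So $\Psi$ descends to an isometry preserving $\mc E$. By the Birman--Hilden property of regular branched covers \cite{MH}, a fiber-preserving homeomorphism of $\Sigma'$ which is isotopic to the identity is so through fiber-preserving homeomorphisms. The descended isometry is therefore isotopic to the identity relative to $\mc E$. The converse is clear.
\end{proof}

\begin{rmk}
The proof uses only the weaker hypothesis $\ell_\rho(\gamma)\ge\max_\theta i(\mc F_\theta,\gamma)$ for $\gamma\in\mc S$.
\end{rmk}

\section{Topology of the distance}\label{s:top}

We recall some facts about extremal length on a Riemann surface $X$. Every measured foliation $\mc F$ is the horizontal foliation of a unique quadratic differential on $X$ \cite{HM}. The area of that differential is $\EL_X(\mc F)$, which is continuous in $\mc F$ \cite{Ker}. Every flat metric $q$ conformal to $X$ satisfies
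\begin{equation}\label{e:EL}
\ell_q(\mc F)^2\le\EL_X(\mc F)\Area(q),
\end{equation}
with equality only if $\mc F$ is a multiple of a directional foliation of $q$; see \cite[\S6]{Shi}. Finally, sending a quadratic differential to its horizontal and vertical foliations is a homeomorphism onto the set of filling pairs \cite{GM}.

\begin{proof}[Proof of Theorem \ref{t:top}]
Let $X$ be the conformal structure of $q$, and put $C_n=e^{K(q,q_n)}$. Represent $q_n$ by a quadratic differential with horizontal and vertical foliations $\mc F_n,\mc G_n$. Weighted simple curves are dense in $\mc{MF}(\Sigma)$, so
\[
i(\mc F_n,\cdot)\le\ell_{q_n}\le C_n\ell_q\le C_n\sqrt{\EL_X}
\]
on $\mc{MF}(\Sigma)$. Evaluate this at the vertical foliation of the differential on $X$ whose horizontal foliation is $\mc F_n$. We get $\EL_X(\mc F_n)\le C_n^2$, and likewise $\EL_X(\mc G_n)\le C_n^2$. Any subsequence therefore has a further subsequence along which $(\mc F_n,\mc G_n)\to(\mc F,\mc G)$, where $i(\mc F,\mc G)=1$ and both extremal lengths are at most $1$.

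Let $q'$ be the differential on $X$ with horizontal foliation $\mc F$. Then
\[
1=i(\mc F,\mc G)^2\le\ell_{q'}(\mc G)^2\le\EL_X(\mc G)\Area(q')\le1 .
\]
So $\Area(q')=\EL_X(\mc G)=1$, and equality holds in \eqref{e:EL}. Thus $\mc G$ is a directional foliation of $q'$, and it is the vertical one because $i(\mc F,\mc G)=1$. It follows that $q_n\to q'$ as quadratic differentials along this subsequence, and hence also as geodesic currents \cite{DLR}. In the limit, $\ell_{q'}\le\ell_q$ on $\mc S$. Theorem \ref{t:main} gives $q'=q$ in $\Flat$, so the whole sequence converges to $q$. The last assertion follows by combining this with \cite[\S5]{Shi}.
\end{proof}

\section{Holmes--Thompson area}\label{s:HT}

In this section $\Sigma$ is closed. Burago--Ivanov \cite{BI02} showed that planes in normed spaces need not be calibrated for Holmes--Thompson area, so the method of Section \ref{s:proof} does not apply to it. We show that the conclusion fails as well.

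Fix a cone point $P$ of $q$, with angle $k\pi$ and $k\ge3$. Let $\Theta=\R/k\pi\Z$ be its circle of directions, and let $\alpha=\alpha(x,y)$ be the distance in $\Theta$. The disc of small radius $r$ about $P$ has boundary distance $rD_0$, where
\[
D_0=2\sin\big(\tfrac12\min\{\alpha,\pi\}\big).
\]
For a symmetric Lipschitz function $D$ on $\Theta\times\Theta$, put
\[
\mc A(D)=-\frac1{2\pi}\iint D_xD_y\,dx\,dy,
\]
where subscripts denote partial derivatives. The disc has area $r^2k\pi/2=r^2\mc A(D_0)$.

\subsection{Discs with prescribed boundary distance}

Identify $\Theta$ with the unit circle by $x\mapsto e^{2ix/k}$, and let $E=2\sin(\alpha/k)$ be the chordal distance. The following is Busemann's integral construction \cite{Bus}.

\begin{lemma}\label{l:disc}
Let $D$ be symmetric and smooth off the diagonal, with $D_{xy}>0$ there. Suppose that $D=D_0+\tau E$ near the diagonal for some $\tau\ge0$. Then the closed unit disc has a continuous reversible Finsler metric with boundary distance $D$ and Holmes--Thompson area $\mc A(D)$, whose shortest paths are exactly the straight segments.
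\end{lemma}

\begin{proof}
Put the measure $m=\frac12D_{xy}\,dx\,dy$ on unoriented chords. The chords separating $x$ from $y$ have total mass $D(x,y)$. Write lines as $\langle z,n_\theta\rangle=s$, with $n_\theta$ a unit vector and $0\le\theta<\pi$. Then $m=\beta(\theta,s)\,d\theta\,ds$, where $\beta$ is a constant multiple of $D_{xy}/E_{xy}$. This density is positive and continuous up to the tangent lines. Define
\[
F(z,v)=\int_0^\pi|\langle v,n_\theta\rangle|\,\beta(\theta,\langle z,n_\theta\rangle)\,d\theta .
\]
The length of a path is the $m$-integral of its number of intersections with a chord. This proves the claims about distances and shortest paths.

The dual ball at $z$ is a zonoid of area $2\iint|\sin(\theta-\theta')|\beta\beta'\,d\theta\,d\theta'$, where $\beta,\beta'$ are the densities at the two lines through $z$. Since $ds\,ds'=|\sin(\theta-\theta')|\,dz$, we get
\[
\Area_{\mathrm{HT}}(F)=\frac2\pi(m\times m)\{\text{crossing pairs}\}=\frac2\pi\int D\,dm=\frac1{2\pi}\iint DD_{xy}=\mc A(D).\qedhere
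\]
\end{proof}

\subsection{A perturbation that lowers the area}

Let $\mc X\subset\Theta\times\Theta$ be the set of pairs of directions whose rays from $P$ cross transversely, at a point which both rays reach before meeting a cone point. This set is open and symmetric.

\begin{lemma}\label{l:v}
There are a continuous, symmetric, piecewise affine function $v$ on $\Theta\times\Theta$ and a compact symmetric set $\mc N\subset\mc X\cap\{\alpha>\pi\}$ such that
\begin{enumerate}
\item $v=0$ on $\{\alpha\le\pi\}$, and $v_{xy}\ge0$ as a distribution on $\{\alpha>\pi\}$;
\item $\mc A(v)<0$;
\item $v\ge0$ outside $\mc N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a model on the circle $\R/3k\Z$, with distance $\alpha'$. For an open arc $(a,b)$, let $\Lambda_{a,b}(x)$ be the minimum of $1$ and the distance from $x$ to the complement of the arc. Put $H=\Lambda_{1,3}+\Lambda_{3,5}$. On the band $\{\alpha'\ge3\}$ define
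\[
V^0(x,y)=H(x)+H(y)-\sum_{(a,b)}\min\{\Lambda_{a,b}(x),\Lambda_{a,b}(y)\},
\]
where the sum runs over the three arcs $(0,6)$, $(3,8)$ and $(-2,3)$. At $y=x+3$, the three minima are
\[
\Lambda_{0,2}(x)+\Lambda_{1,3}(x),\qquad\Lambda_{3,5}(x),\qquad\Lambda_{-2,0}(x).
\]
Their sum is $H(x)+H(x+3)$. So $V^0$ vanishes on the boundary of the band, and we extend it by zero.

Any two of the three arcs overlap in at most an open arc of length $3$. So at each point of the band at most one of the minima is nonzero. For $x<y$ in $(a,b)$, that minimum is $\min\{1,x-a,b-y\}$. Hence, in the open band, $V^0_{xy}$ is the positive measure $dt$ on the three segments $(a+t,b-t)$, $0<t<1$, and on their mirror images in the diagonal. On these segments $V^0$ equals $-t$, $0$ and $0$, respectively. Integrating by parts,
\begin{equation}\label{e:negative}
-\iint V^0_xV^0_y=\iint V^0\,V^0_{xy}=-2\int_0^1t\,dt=-1 .
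\end{equation}

If $3<x\le y-3<5$, then the minimum for the arc $(3,8)$ is at most $\Lambda_{3,5}(x)$, so $V^0\ge0$. The arc $(-2,3)$ is treated by the symmetry $x\mapsto6-x$. Thus $V^0$ can be negative only when both points lie in $(0,6)$. Let $L$ be a Lipschitz constant of $V^0$, and put
\[
V=V^0+L\min\{\delta,(\alpha'-3)^+\}.
\]
In the open band the added term is a concave function of $y-x$, so $V_{xy}\ge0$ there. Its gradient is bounded and supported on a set of measure $O(\delta)$. By \eqref{e:negative}, we can fix $\delta>0$ so that $-\iint V_xV_y<0$. Moreover $V\ge0$ where $\alpha'\le3+\delta$. So, up to exchanging $x$ and $y$,
\begin{equation}\label{e:where}
V(x,y)<0\quad\Longrightarrow\quad 0<x<y<6\ \text{ and }\ y-x>3+\delta .
\end{equation}

We now transfer $V$ to $\Theta$. Choose the origin of $\Theta$ in a direction with no saddle connections. The ray from $P$ in this direction is dense, so it crosses every initial segment of every nonparallel ray. Hence $\{0\}\times[\pi+t,\pi+1]\subset\mc X$ for $0<t\le1$. Fix an integer $n\ge6/\delta$. Since $\mc X$ is open, we can choose successively $1=t_n>t_{n-1}>\dots>t_0>0$ such that
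\[
[0,t_i]\times[\pi+t_{i+1},\pi+1]\subset\mc X\qquad(0\le i<n).
\]
Let $\mc N$ be the union of these rectangles and their mirror images.

Let $\sigma\colon\Theta\to\R/3k\Z$ be the nondecreasing piecewise affine map which interpolates the values $\sigma(t_i)=3i/n$, is constant on $[1,\pi+t_0]$, and satisfies $\sigma(x+\pi)=\sigma(x)+3$. Put $v(x,y)=V(\sigma x,\sigma y)$. Monotonicity of $\sigma$ gives (1), and a change of variables gives (2). Suppose that $v(x,y)<0$. By \eqref{e:where}, up to exchanging $x$ and $y$, both $x$ and $y-\pi$ lie in $(t_0,1)$ and $\sigma(y-\pi)-\sigma(x)>6/n$. So $x\le t_i<t_{i+1}\le y-\pi$ for some $i$, which proves (3).
\end{proof}

\begin{lemma}\label{l:D}
There is a constant $C$ such that, for all small $\epsilon>0$, some function $D$ satisfies the hypotheses of Lemma \ref{l:disc} and
\[
\mc A(D)<\mc A(D_0),\qquad D\ge D_0\text{ outside }\mc N,\qquad|\nabla D|\le C\epsilon\text{ near }\mc N .
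\]
\end{lemma}

\begin{proof}
Let $\nu$ be the measure $dx$ on the two circles $\{\alpha=\pi\}$. Since $v$ is piecewise affine, Lemma \ref{l:v}(1) gives $v_{xy}\ge-M\nu$ for some $M>0$. Put $\eta=4M\epsilon$ and
\[
\chi=\tfrac18\big((\min\{\alpha,\pi\}-\pi+\eta)^+\big)^2,\qquad D^1=D_0+\chi+\epsilon v .
\]
Off the diagonal,
\[
(D_0+\chi)_{xy}=\big(\tfrac12\sin\tfrac\alpha2-\tfrac14\mathbf 1_{\alpha>\pi-\eta}\big)\mathbf 1_{\alpha<\pi}+\tfrac\eta4\,\nu .
\]
So $D^1_{xy}\ge0$ there when $\epsilon$ is small. The gradient of $\chi$ is supported on strips of width $\eta$, where the gradients of both $\chi$ and $D_0$ are $O(\eta)$. Also $D_0+\chi$ is constant on $\{\alpha\ge\pi\}$, which contains the support of $v$. Therefore
\[
\mc A(D^1)=\mc A(D_0)+\epsilon^2\mc A(v)+O(\epsilon^3)<\mc A(D_0)
\]
for small $\epsilon$. The function $D^1$ clearly satisfies the other two inequalities.

It remains to smooth it. Let $\zeta(\alpha)$ be a smooth cutoff equal to $1$ for $\alpha\le1$ and to $0$ for $\alpha\ge2$. Put
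\[
D=\zeta D^1+(1-\zeta)(D^1*j)+\tau E,
\]
where $j$ is a mollifier. Choose $\tau\in(0,\epsilon)$ small, and then $j$ sufficiently concentrated. Near $\{1\le\alpha\le2\}$ we have $D^1=D_0$, and the mollifications converge there in $C^2$. Hence $D_{xy}>0$ off the diagonal. The mollifications converge uniformly, so $D\ge D^1$. Their gradients converge in $L^2$, so the strict inequality for $\mc A$ persists. The gradient bound near $\mc N$ persists as well.
\end{proof}

\subsection{Simple geodesics avoid the shortcuts}

\begin{proof}[Proof of Theorem \ref{t:HT}]
Choose a small $\kappa>0$ such that moving each coordinate of a point of $\mc N$ by at most $\kappa$ keeps it in $\mc X$. Let $\Delta$ be the closed disc of radius $r$ about $P$, and identify $\partial\Delta$ with $\Theta$. A ray leaving $\Delta$ at $x$, at an angle at most $\kappa$ from the radial direction, is parallel to a ray from $P$ with direction within $\kappa$ of $x$. The two rays are at distance at most $r$. By compactness, we can fix $r$ so small that the following holds.
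\begin{itemize}
\item[$(*)$] If $(x,y)\in\mc N$, then any two such rays leaving $\Delta$ at $x$ and $y$ cross transversely before returning to $\Delta$ or meeting a cone point.
\end{itemize}
Take $D$ from Lemma \ref{l:D}, with $1-2C\epsilon>\cos\kappa$. Replace $q$ inside $\Delta$ by $r$ times the metric of Lemma \ref{l:disc}, and let $\rho$ be the resulting length metric. Its Holmes--Thompson area is less than $\Area(q)$. Since $D\ge D_0$ near the diagonal, we have $\rho\ge\dist_q$ for nearby points outside the interior of $\Delta$.

We claim that $\ell_\rho(\gamma)\ge\ell_q(\gamma)$ for every $\gamma\in\mc S$. By Hass--Scott \cite{HS}, a generic nonsimple loop in a simple class has an embedded monogon or bigon. Deleting the monogon, or exchanging the sides of the bigon, removes double points at an arbitrarily small cost in length. So $\gamma$ has a minimizing sequence of simple loops. A subsequence converges uniformly to a $\rho$-shortest loop $c$, which therefore has no transverse self-crossing.

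Call a maximal open subarc of $c$ in the interior of $\Delta$ an \emph{excursion}. Suppose that an excursion runs from $x$ to $y$, with $(x,y)\in\mc N$. Let $z$ be the point of $c$ at a small length $s>0$ after $y$. Suppose that $z$ is not in the interior of $\Delta$, and let $y'$ be its radial projection to $\partial\Delta$. Then $r\alpha(y,y')\le2s$. Comparing $c$ with the path from $x$ to $z$ through $y'$ gives
\[
rD(x,y)+s\le rD(x,y')+\dist_q(z,\Delta).
\]
By the gradient bound, $\dist_q(z,\Delta)\ge(1-2C\epsilon)s$. In particular, $c$ does not meet $\partial\Delta$ just after $y$. It cannot immediately reenter the interior either, since a broken segment in $\Delta$ is not shortest. So $c$ leaves $\Delta$ at an angle at most $\kappa$ from the radial direction, and it continues straight until it meets $\Delta$ or a cone point. The same holds backwards from $x$. By $(*)$, the loop $c$ crosses itself transversely, a contradiction.

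Thus $D\ge D_0$ at the endpoints of every excursion. Replace each excursion by the $q$-geodesic in $\Delta$ with the same endpoints. We get a loop in $\gamma$ whose $q$-length is at most $\Len_\rho(c)$, and the claim follows.

Finally, the field of seminorms defining $\rho$ is bounded, and it is continuous away from $\partial\Delta$. So it is dominated by smooth reversible Finsler metrics with Holmes--Thompson area arbitrarily close to its own. Choose one of area less than $\Area(q)$, and scale it up slightly to make the length inequalities strict.
\end{proof}

\end{document}
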